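\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\title[Coercivity for model monomial weights]{Coercivity for model monomial weights in $\C^2$:\\ a short proof by taking roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Box_\varphi$ be the weighted Kohn Laplacian on $(0,1)$-forms in $\C^2$ for the weight
\[
\varphi(z,w)=\sum_{(\alpha,\beta)\in\Gamma}|z^\alpha w^\beta|^2 ,
\]
where $\Gamma\subseteq\N^2$ is finite. We give a short proof of Dall'Ara's estimate
\[
\Box_\varphi\geq c^2(1+|z|^\sigma+|w|^\tau)^2
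\]
for homogeneous weights of this type, with the same exponents, and of his criterion for discreteness of the spectrum.

The proof uses one observation: if $|h|^2$ is a summand of $\varphi$, then the energy controls the Hessian of $|h|^{2t}$ for every $0<t\leq1$. We apply it to at most four monomials and conclude by the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and aim of the paper}
A lower bound $\Box_\varphi\geq\mu^2$, where $\mu$ is a function, gives information on the spectrum of the weighted Kohn Laplacian and on the decay of the weighted Bergman kernel \cite{dallara-pointwise}. The Morrey--Kohn--H\"ormander formula provides such a bound in terms of the least eigenvalue of the complex Hessian of $\varphi$. For a sum of squared monomials, however, this eigenvalue may vanish on the coordinate axes.

Dall'Ara \cite{dallara} overcame this difficulty in $\C^2$. He compares the least eigenvalue with a quotient of two polynomials, and estimates the quotient by linear optimization over several regions. Near the axes he uses a holomorphic uncertainty principle, whose proof involves the Bergman projection of the disc. This principle was later developed by Dall'Ara and Mongodi \cite{dallara-mongodi} in their work on sharp subelliptic estimates.

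Our aim is to prove the two main theorems of \cite{dallara} with none of these steps. We apply the Morrey--Kohn--H\"ormander formula a second time, after adding to $\varphi$ a fractional power of one of its own summands. We also keep the Hessian as a sum of squares of linear forms, so that no eigenvalue has to be estimated. The finer intermediate results of \cite{dallara} on the least eigenvalue are neither used nor recovered.

Adding an auxiliary function to the weight is a classical device. It underlies Catlin's method \cite{catlin}, and the absorption of the resulting error by the Hessian is familiar from McNeal's work \cite{mcneal}. For domains defined by sums of squares, explicit auxiliary weights were built by Catlin and Cho \cite{catlin-cho} and by Khanh and Zampieri \cite{khanh-zampieri}. The latter paper is the closest in technique that we know of: it lowers the exponent in terms $|z_j|^{2(m_j-1)}|u_j|^2$, and then isolates the components of $u$ by the triangle inequality. Our Lemma \ref{root} lowers exponents in a similar way for an arbitrary entire function, and in particular for a mixed monomial. It may also be viewed as an analogue of the passage to radicals in Kohn's algorithm \cite{kohn}.

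\subsection{Structure of the paper}
Section \ref{defs} contains the definitions, the standard facts we rely on, and the statements. After a brief outline (Section \ref{outline}), we prove the lemma on roots in Section \ref{root-sec} and deduce the theorems in Section \ref{energy-sec}.

\section{Definitions and statements}\label{defs}

\subsection{The Kohn Laplacian and its energy}
The coordinates of $\C^2$ are $(z_1,z_2)=(z,w)$, and $\partial_j=\partial/\partial z_j$, $\dbar_j=\partial/\partial\overline z_j$. By a \emph{weight} we mean a smooth non-negative plurisubharmonic function $\varphi$ on $\C^2$. For functions and forms we put $\|u\|_\varphi^2=\int|u|^2e^{-2\varphi}$, where integrals are over $\C^2$ with respect to Lebesgue measure unless otherwise indicated. Given a $(0,1)$-form $u=u_1d\overline z+u_2d\overline w$ and a smooth function $f$, we write
\[
\partial f\cdot u=\sum_j(\partial_jf)u_j,\qquad
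(H_fu,u)=\sum_{j,k}(\partial_j\dbar_kf)u_j\overline u_k .
\]
The adjoint of $\dbar$ with respect to $\|\cdot\|_\varphi$ acts on $(0,1)$-forms by
\begin{equation}\label{adjoint}
\dbar^*_\varphi u=-\partial_1u_1-\partial_2u_2+2\,\partial\varphi\cdot u .
\end{equation}
The \emph{weighted Kohn Laplacian} $\Box_\varphi=\dbar\dbar^*_\varphi+\dbar^*_\varphi\dbar$ is the self-adjoint operator of the closed quadratic form
\[
\E_\varphi(u)=\|\dbar u\|_\varphi^2+\|\dbar^*_\varphi u\|_\varphi^2 .
\]

We use two standard facts, for which see \cite{haslinger-book} or \cite[Section 2]{gansberger-haslinger} (where $e^{-\varphi}$ stands in place of our $e^{-2\varphi}$).
\begin{enumerate}
\item The domain $\mathcal D(\E_\varphi)$ consists of the $u$ for which $u$, $\dbar u$ and \eqref{adjoint}, taken in the sense of distributions, have finite norm $\|\cdot\|_\varphi$. \emph{Test forms}, i.e., smooth compactly supported $(0,1)$-forms, are dense in it for the graph norm $(\|u\|_\varphi^2+\E_\varphi(u))^{1/2}$.
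\item Test forms satisfy the Morrey--Kohn--H\"ormander formula
\begin{equation}\label{MKH}
\E_\varphi(u)=\sum_{j,k}\|\dbar_ku_j\|_\varphi^2+2\int(H_\varphi u,u)e^{-2\varphi}.
\end{equation}
\end{enumerate}

\begin{dfn}
Let $\mu\geq0$ be a measurable function. The operator $\Box_\varphi$ is \emph{$\mu$-coercive} if $\|\mu u\|_\varphi^2\leq\E_\varphi(u)$ for all $u\in\mathcal D(\E_\varphi)$.
\end{dfn}

By density and Fatou's lemma, it suffices to check this inequality on test forms.

\subsection{Monomial weights}
The terminology is that of \cite{dallara}.

\begin{dfn}
A finite set $\Gamma\subseteq\N^2$ determines the \emph{model monomial weight}
\[
\varphi_\Gamma(z,w)=\sum_{(\alpha,\beta)\in\Gamma}|z^\alpha w^\beta|^2 .
\]
A point $(\alpha,\beta)$ is \emph{mixed} if $\alpha,\beta\geq1$, and $\varphi_\Gamma$ is \emph{decoupled} if $\Gamma$ has no mixed points. The weight is \emph{homogeneous} if $\Gamma$ contains two points $(m,0)$ and $(0,n)$ with $m,n\geq1$, and $\alpha/m+\beta/n=1$ for all $(\alpha,\beta)\in\Gamma$.
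\end{dfn}

We set
\[
\sigma=\max\frac\alpha\beta,\qquad \tau=\max\frac\beta\alpha,
\]
where the maxima are over the mixed points of $\Gamma$. In the decoupled case $\sigma=\tau=0$, and zeroth powers are always read as $1$. The notation $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $\Gamma$.

\subsection{The results}
The following are Theorems 5 and 6 in the arXiv version of \cite{dallara}.

\begin{thm}[Dall'Ara]\label{main}
If $\varphi_\Gamma$ is homogeneous, there is $c=c(\Gamma)>0$ such that $\Box_{\varphi_\Gamma}$ is $\mu$-coercive for
\[
\mu(z,w)=c(1+|z|^\sigma+|w|^\tau).
\]
\end{thm}

\begin{thm}[Dall'Ara]\label{discrete}
Suppose that $(m,0),(0,n)\in\Gamma$ with $m,n\geq2$. Then the spectrum of $\Box_{\varphi_\Gamma}$ is discrete, that is, it consists of isolated eigenvalues of finite multiplicity, if and only if $\varphi_\Gamma$ is not decoupled.
\end{thm}

We derive both from a single estimate, which does not assume homogeneity.

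\begin{prop}\label{general}
Suppose that $(m,0),(0,n)\in\Gamma$ with $m,n\geq1$, and put
\[
a=\min\Big\{\sigma,\ m-1,\ m-\frac mn\Big\},\qquad
b=\min\Big\{\tau,\ n-1,\ n-\frac nm\Big\}.
\]
Then $\Box_{\varphi_\Gamma}$ is $\mu$-coercive for $\mu=c(1+|z|^a+|w|^b)$ and some $c=c(\Gamma)>0$.
\end{prop}

\section{Outline of the argument}\label{outline}

Let $(\alpha,\beta)\in\Gamma$ be a mixed point with $\alpha/\beta=\sigma$. If $\beta\geq2$, the Hessian of the summand $|z^\alpha w^\beta|^2$ vanishes on the axis $\{w=0\}$. Its $\beta$-th root $|z|^{2\sigma}|w|^2$ behaves better: applying $\partial_2\dbar_2$ to it gives $|z|^{2\sigma}$, exactly the size required by Theorem \ref{main}.

In Section \ref{root-sec} we show that the Hessian of any root of a summand may be used as though it were part of $H_\varphi$. In Section \ref{energy-sec} we do this for $z^m$, $w^n$ and the mixed monomials that attain $\sigma$ and $\tau$. What remains is a pointwise inequality for the vector $(u_1,u_2)$.

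\section{Taking roots}\label{root-sec}

\begin{lem}\label{root}
Let $h\not\equiv0$ be entire, and let $\varphi$ be a weight such that $\varphi-|h|^2$ is plurisubharmonic. For $0<t\leq1$ and every test form $u$,
\[
\int|h|^{2t-2}\,|\partial h\cdot u|^2e^{-2\varphi}\leq C_t\,\E_\varphi(u),
\]
where $C_t$ depends only on $t$.
\end{lem}

\begin{proof}
Since $(H_\varphi u,u)\geq|\partial h\cdot u|^2$, formula \eqref{MKH} gives the case $t=1$:
\begin{equation}\label{t=1}
2\int|\partial h\cdot u|^2e^{-2\varphi}\leq\E_\varphi(u).
\end{equation}
For general $t$, take $\eps>0$ and put $r=|h|^2+\eps$ and $\psi=r^t$. As $|h|^2\leq r$ and $t\leq1$,
\begin{equation}\label{psi}
\begin{aligned}
(H_\psi u,u)&=\big(tr^{t-1}-t(1-t)r^{t-2}|h|^2\big)|\partial h\cdot u|^2\geq t^2r^{t-1}|\partial h\cdot u|^2,\\
|\partial\psi\cdot u|^2&=t^2r^{2t-2}|h|^2|\partial h\cdot u|^2\leq t^2r^{2t-1}|\partial h\cdot u|^2.
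\end{aligned}
\end{equation}
By \eqref{adjoint}, $\dbar^*_{\varphi+\psi}u=\dbar^*_\varphi u+2\,\partial\psi\cdot u$. Using \eqref{MKH} for the weight $\varphi+\psi$, and then $e^{-2\psi}\leq1$, we get
\[
2\int(H_\psi u,u)e^{-2\varphi-2\psi}\leq\E_{\varphi+\psi}(u)
\leq2\,\E_\varphi(u)+8\int|\partial\psi\cdot u|^2e^{-2\varphi-2\psi}.
\]
Together with \eqref{psi}, this yields
\begin{equation}\label{almost}
t^2\int r^{t-1}g(r)\,|\partial h\cdot u|^2e^{-2\varphi}\leq\E_\varphi(u),
\qquad g(s):=(1-4s^t)e^{-2s^t}.
\end{equation}
The function $g$ is bounded and continuous on $[0,\infty)$, with $g(0)=1$. Hence $s^{t-1}(1-2g(s))$ is negative for small $s>0$ and, since $t\leq1$, bounded for all other $s$. So there is $A_t\geq0$, depending only on $t$, such that
\[
s^{t-1}\leq2s^{t-1}g(s)+A_t\qquad\forall s>0 .
\]
Now \eqref{almost} and \eqref{t=1} give
\[
\int(|h|^2+\eps)^{t-1}|\partial h\cdot u|^2e^{-2\varphi}\leq\Big(\frac2{t^2}+\frac{A_t}2\Big)\E_\varphi(u),
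\]
and we let $\eps\to0$ by monotone convergence.
\end{proof}

\section{Energy estimates and proof of the theorems}\label{energy-sec}

In this section $\varphi=\varphi_\Gamma$. Lemma \ref{root} applies to $h=z^\alpha w^\beta$ for every $(\alpha,\beta)\in\Gamma$, because the other summands of $\varphi$ are plurisubharmonic.

\begin{proof}[Proof of Proposition \ref{general}]
Let $u$ be a test form. We work off the coordinate axes, which have measure zero. Call a function $F\geq0$ \emph{controlled} if $\|F\|_\varphi^2\lesssim\E_\varphi(u)$.

For $h=z^m$ we have $|h|^{t-1}|\partial h\cdot u|=m|z|^{mt-1}|u_1|$, and similarly for $h=w^n$. Lemma \ref{root} with $t=1/m$, $t=1/n$ and $t=1$ shows that
\begin{equation}\label{pure}
|u|,\qquad |z|^{m-1}|u_1|,\qquad |w|^{n-1}|u_2|\qquad\text{are controlled.}
\end{equation}
By the symmetry between $z$ and $w$, it remains to control $|z|^a|u|$. We may assume $a>0$, so that $\Gamma$ has a mixed point $(\alpha,\beta)$ with $\alpha/\beta=\sigma$. For $h=z^\alpha w^\beta$ and $t=1/\beta$,
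\[
|h|^{t-1}|\partial h\cdot u|=|z|^\sigma|w|\,\Big|\frac{\alpha u_1}z+\frac{\beta u_2}w\Big|
=\beta\,|z|^\sigma\Big|u_2+\sigma\frac wz u_1\Big|,
\]
and therefore
\begin{equation}\label{mixed}
|z|^\sigma\Big|u_2+\sigma\frac wzu_1\Big|\qquad\text{is controlled.}
\end{equation}

We now bound $|z|^a|u|$ pointwise by these four functions. If $|z|\leq1$, then $|z|^a|u|\leq|u|$. Let $|z|>1$. Then $|z|^a|u_1|\leq|z|^{m-1}|u_1|$, as $a\leq m-1$. For $u_2$ we use $a\leq m-m/n$ and $a\leq\sigma$:
\begin{itemize}
\item if $|w|\geq|z|^{m/n}$, then $|z|^a|u_2|\leq|z|^{m-m/n}|u_2|\leq|w|^{n-1}|u_2|$;
\item if $|w|<|z|^{m/n}$, then $|z|^{a-1}|w|\leq|z|^{m-1}$, and so
\[
|z|^a|u_2|\leq|z|^\sigma\Big|u_2+\sigma\frac wzu_1\Big|+\sigma|z|^{m-1}|u_1| .
\]
\end{itemize}
By \eqref{pure} and \eqref{mixed}, $|z|^a|u|$ is controlled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check that $a=\sigma$ and $b=\tau$ in Proposition \ref{general}. In the decoupled case all four numbers are $0$. Otherwise, every mixed point of $\Gamma$ satisfies
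\[
\frac\alpha\beta\leq\alpha=m-\frac mn\beta\leq m-\frac mn ,
\]
and also $\alpha\leq m-1$, since $\alpha$ is an integer smaller than $m$. Thus $a=\sigma$, and symmetrically $b=\tau$.
\end{proof}

This completes the proof of the coercivity theorem. The remaining steps for Theorem \ref{discrete} are known: the compactness criterion is in \cite{haslinger-funct}, and the decoupled case is due to Haslinger and Helffer \cite[Theorem 6.1]{haslinger-helffer}. We include direct arguments for both.

\begin{proof}[Proof of Theorem \ref{discrete}]
The spectrum is discrete if and only if the unit ball $B$ of $\mathcal D(\E_\varphi)$, in the graph norm, is relatively compact for $\|\cdot\|_\varphi$ (see \cite[Theorem XIII.64]{reed-simon}).

Suppose that $\varphi$ is not decoupled. Since $m,n\geq2$, we have $a,b>0$ in Proposition \ref{general}. Thus $\mu$ tends to infinity at infinity, and
\[
\sup_{u\in B}\int_{|z|^2+|w|^2>R^2}|u|^2e^{-2\varphi}\longrightarrow0\qquad(R\to\infty).
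\]
For a cutoff function $\chi\in C_c^\infty(\C^2)$ and a test form $u$, integration by parts and \eqref{MKH} give
\[
\int|\nabla(\chi u_j)|^2=4\sum_k\int|\dbar_k(\chi u_j)|^2\leq C_{\chi,\varphi}\big(\|u\|_\varphi^2+\E_\varphi(u)\big).
\]
By density, $B$ is bounded in the Sobolev space $W^{1,2}$ of every ball. Rellich's theorem and the bound on the tails show that $B$ is relatively compact.

Suppose instead that $\varphi=\varphi_1(z)+\varphi_2(w)$, and let $u=p(z)\,d\overline w$ with $p$ a holomorphic polynomial. Then $\dbar u=0$ and $\dbar^*_\varphi u=2p\,\partial_2\varphi_2$. Since $\varphi\geq|z|^{2m}+|w|^{2n}$, we have $u\in\mathcal D(\E_\varphi)$, and by Fubini's theorem
\[
\E_\varphi(u)=K\|u\|_\varphi^2,\qquad
K=\frac{4\int_\C|\partial_2\varphi_2|^2e^{-2\varphi_2}}{\int_\C e^{-2\varphi_2}} .
\]
The graph norm is thus a constant multiple of $\|\cdot\|_\varphi$ on an infinite-dimensional space, so $B$ is not relatively compact.
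\end{proof}

\end{document}
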